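\documentclass[11pt]{article}
\usepackage[numbers,square]{natbib}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Mach's Principle: When the Shape of the Universe and Its Rate of Change Determine the Inertial Frames}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}

\noindent\textbf{Abstract.} Barbour has argued that general relativity is Machian because it can be obtained by best matching, which is designed to let observable initial data determine the evolution. I test this for closed vacuum universes, taking as the data only the conformal 3-geometry of a slice of constant mean curvature and its actual rate of change. Among universes whose shear does not exceed the Hubble rate on the initial slice, these data determine the spacetime up to a change of units. The result is nonperturbative, holds for every topology, and is stable with a universal constant. The bound cannot be dropped: at larger shear, uniqueness fails at every conformal geometry on every closed 3-manifold.

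\section{Introduction}

In his reply to Mashhoon and Wesson, Barbour \cite{B11} takes from Poincar\'e a precise test of Mach's principle: a configuration of the universe and its rate of change, both stripped of what is unobservable, should fix what happens next, and with it the inertial frames. His best-matched particle model passes the test. For general relativity (GR) his evidence is that best matching yields the momentum constraint. This leaves open \emph{whether the best-matching equations have one solution or several}.

Two answers are known. If the whole 3-metric and its rate of change are supplied, and the scalar curvature is negative, the vacuum extrinsic curvature is unique \cite{BO,Giulini}, and there are local existence theorems \cite{BF,Giulini,Avalos}. If local size is also regarded as unobservable \cite{B10,ABFKO}, the configuration is the conformal 3-geometry, or \emph{shape}. York's method then determines the spacetime from the shape and its canonical \emph{momentum} \cite{York72,Isenberg,BOM}. Poincar\'e's test, however, concerns the \emph{velocity}. That problem was posed in \cite{ABFKO}, where the lack of an existence theorem was noted, and I know of no uniqueness theorem for it.

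In Sec.~2, I formulate the problem and derive an exact identity that compares any two universes of the same shape. In Sec.~3, I use it to prove uniqueness, stability and local existence at moderate shear. Sec.~4 shows that uniqueness fails at large shear, first in an explicit example and then for all shapes. In Sec.~5, I comment on earlier work and on what remains open.

\section{The Difference between Momentum and Velocity}

Let $\Sigma$ be a closed connected 3-manifold. By a \emph{slice} I mean vacuum initial data $(g,K)$ on $\Sigma$ with $K=\sigma+Hg$, where the shear $\sigma$ is tracefree and the Hubble rate $H$ is a positive constant. A slice determines a unique maximal globally hyperbolic spacetime \cite{CBG}, and therefore all the local inertial frames. I choose the unit of length so that $H=1$ on the slice. Tracefree symmetric tensors are written with one index up, so that their pointwise products depend only on the shape. With $a=|\sigma|^2=\sigma^i{}_j\sigma^j{}_i$, the constraints are
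\be
R=a-6,\qquad \mathrm{div}\,\sigma=0. \label{con}
\ee
Unlabelled derivatives and integrals refer to $g$, and $V$ is the volume of $g$.

Represent the shape by a smooth metric $\gamma$ and write $g=\psi^4\gamma$. The \emph{momentum} $p=\psi^6\sigma$ is transverse and traceless (TT) with respect to $\gamma$, and
\be
-8\Delta_\gamma\psi+R_\gamma\psi+6\psi^5=|p|^2\psi^{-7}. \label{LY}
\ee
This has exactly one positive solution for each $p\not\equiv0$. The same holds for $p=0$ if the shape is \emph{Yamabe negative}, that is, contains a metric of negative scalar curvature \cite{Isenberg}. Slices of a given shape are thus labelled by their momenta.

To define a velocity, continue the slice to a foliation of constant mean curvature with York's clock in the dimensionless form $t=-\ln H$. On the initial slice the lapse satisfies
\be
-\Delta N+(a+3)N=3,\qquad\hbox{so that}\qquad \frac{3}{3+\max a}\le N\le\frac{3}{3+\min a} \label{lapse}
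\ee
by the maximum principle. The tracefree part of $g^{-1}\partial_tg$ is $2N\sigma+L\beta$, where $\beta$ is the shift and $L\beta$ is the tracefree part of $\gamma^{-1}\mathcal L_\beta\gamma$. The term $L\beta$ is a change of coordinates. It is removed by the projection $\Pi$ onto TT tensors \cite{York73}, which is orthogonal for the $L^2(\gamma)$ product $\langle\cdot,\cdot\rangle$. The observable \emph{velocity} is therefore
\be
v=\Pi(2N\sigma).
\ee
One can also use $\ln V$ as the clock. If $\bar N$ is the mean of $N$, then $d\ln V/dt=3\bar N$. Since $\langle v,p\rangle=2\int Na$, integration of (\ref{lapse}) shows that the velocity for this clock is
\be
v_V=\frac{v}{3\bar N},\qquad \bar N=1-\frac{\langle v,p\rangle}{6V}. \label{vV}
\ee
Up to the unit of length, the shape and $v_V$ are the data of \cite{ABFKO}, namely a point and a direction in the space of shapes and volumes.

Best matching recovers the shear from $v$ by minimizing $\int N^{-1}|v-L\beta|^2$ over $\beta$. The difficulty is that the weight $\psi^6/N$ in this integral depends, through (\ref{LY}) and (\ref{lapse}), on the result of the minimization. We must decide whether the nonlinear maps $p\mapsto v$ and $p\mapsto v_V$ are one-to-one.

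I record their analytic properties first. Let $X$ be the Banach space of TT tensors of H\"older class $C^{2,1/2}$. In the frame $\gamma=g$, the linearization of (\ref{LY}) in $\psi$ is the invertible operator $8(-\Delta+a+3)$. Hence $\psi$, $N$ and $\omega=2N\psi^{-6}$ depend smoothly on $p\in X$, and have two more derivatives than $p$. Since $v=\Pi(\omega p)$,
\[
Dv(\eta)=\Pi(\omega\eta)+\Pi\big(D\omega(\eta)\,p\big).
\]
The second term is compact. The first is invertible, because $\Pi(\omega\eta)=h$ is equivalent to $\eta=\omega^{-1}(h-L\beta)$ together with the linear elliptic equation
\be
\mathrm{div}_\gamma\big[\omega^{-1}(h-L\beta)\big]=0, \label{bm}
\ee
which always determines a unique $L\beta$. Thus $Dv$ is Fredholm of index zero. Taking $h=v$ and $\eta=p$, elliptic regularity for (\ref{bm}) also shows that, when $v$ is smooth, $p$ is as smooth as $\omega$. By iteration, a smooth velocity can come only from a smooth slice.

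The rest of the paper depends on the following identity.

\begin{lemma}
For any two slices of the same shape, with $\hat g=\phi^4g$,
\be
4(\hat V-V)-\langle v,\hat p-p\rangle=\int\Big(N|\hat\sigma-\phi^6\sigma|^2+40N\phi^{-6}|\nabla\phi|^2+F\Big), \label{id}
\ee
where
\[
F=4\phi^6+6\phi^{-4}-10-Na\,(\phi^{12}+3\phi^{-4}-4).
\]
\end{lemma}

\begin{proof}
The two Hamiltonian constraints give
\be
-8\Delta\phi+(a-6)\phi=(\hat a-6)\phi^5. \label{cmp}
\ee
Multiply by $N\phi^{-5}$ and integrate. Two integrations by parts give
\[
-8\int N\phi^{-5}\Delta\phi=-40\int N\phi^{-6}|\nabla\phi|^2-2\int(1-\phi^{-4})\Delta N.
\]
Substituting $\Delta N=(a+3)N-3$, we find
\be
\int N\hat a=\int\Big(Na(3\phi^{-4}-2)+6(1-\phi^{-4})-40N\phi^{-6}|\nabla\phi|^2\Big). \label{Na}
\ee
Because $\hat p-p$ is TT, the projection in $v$ may be omitted from the pairing, and
\[
\langle v,\hat p-p\rangle=\int2N\sigma\cdot(\phi^6\hat\sigma-\sigma)=\int N\Big(\hat a+a\phi^{12}-2a-|\hat\sigma-\phi^6\sigma|^2\Big).
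\]
Insert (\ref{Na}) and subtract the result from $4(\hat V-V)=4\int(\phi^6-1)$.
\end{proof}

Now take $\hat p=p+s\psi^6\delta$, where $\delta$ is TT with respect to $g$. Then $\hat\sigma=\phi^{-6}(\sigma+s\delta)$ and $\phi=1+su+O(s^2)$, where by (\ref{cmp})
\be
4(-\Delta+a+3)u=\sigma\cdot\delta. \label{u}
\ee
The right side of (\ref{id}) becomes $s^2Q(\delta)+O(s^3)$, with
\be
Q(\delta)=\int\Big(N|\delta-12u\sigma|^2+40N|\nabla u|^2+(120-96Na)u^2\Big). \label{Q}
\ee
The absence of a linear term says that $v$ is the gradient of $4V$. This is the known fact that the volume is the Hamiltonian for York's clock \cite{York72,FM}. The Hessian of $4V$ is $2Q$, and its sign will decide the outcome of Poincar\'e's test.

\section{Mach's Principle Holds at Moderate Shear}

Call a slice \emph{moderate} if $|\sigma|\le H$ everywhere on it, so that $a\le1$. By (\ref{con}) its shape is Yamabe negative. This does not restrict the topology, since every closed 3-manifold carries such shapes \cite{KW}.

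\begin{theorem}
\emph{(i)} Two moderate slices with the same shape and the same velocity, for either clock, are identical. They therefore generate the same spacetime.

\emph{(ii)} Any two moderate slices of the same shape satisfy
\[
\|\phi^6\hat\sigma-\sigma\|_{L^2(g)}\le23\,\|\hat v-v\|_{L^2(g)}.
\]
The left side is the difference of the momenta in the frame $\gamma=g$.

\emph{(iii)} At every Yamabe negative shape, $p\mapsto v$ is a diffeomorphism from the set of slices with $|\sigma|<H$ onto an open neighbourhood of $0$ in $X$. For either clock, every sufficiently small velocity belongs to exactly one moderate slice.
\end{theorem}

\begin{proof}
By (\ref{lapse}), $3/4\le N\le1$, and so $Na\le1$. At a maximum of $\phi$, (\ref{cmp}) gives $(6-\hat a)\phi^4\le6-a$. Hence $\phi^4\le6/5$ everywhere, and $y=\phi^2<11/10$. Factorizing $F$,
\begin{align*}
F&=\frac{(y-1)^2}{y^2}\Big[2(2y^3+4y^2+6y+3)-Na\,(y+1)^2(y^4+2y^2+3)\Big]\\
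&\ge(y-1)^2\Big[3y^{-2}+6y^{-1}+3-3y^2-2y^3-y^4\Big].
\end{align*}
The last bracket decreases for $y>0$ and exceeds $3$ at $y=11/10$. Therefore
\be
4(\hat V-V)-\langle v,\hat p-p\rangle\ge\int E,\qquad E=\tfrac34|\hat\sigma-\phi^6\sigma|^2+3(\phi^2-1)^2, \label{key}
\ee
and $\int E>0$ unless the slices coincide. Adding the same inequality with the slices exchanged gives
\be
\langle\hat v-v,\hat p-p\rangle\ge\int E. \label{mono}
\ee
This proves (i) for York's clock.

Suppose next that two distinct moderate slices have the same $v_V$. Then $\hat v=\kappa v$, where $\kappa$ is the mean of $\hat N$ divided by the mean of $N$. Label the slices so that $\kappa\ge1$, and put $q=\langle v,p\rangle$, $r=\langle v,\hat p\rangle$. The two forms of (\ref{key}) give
\[
r-q<4(\hat V-V)<\kappa(r-q),
\]
so $\kappa>1$ and $r>q$. Since $0\le q=2\int Na\le2V$,
\[
q\hat V\le qV+\tfrac14\kappa q(r-q)\le\kappa qV+\kappa V(r-q)=\kappa rV.
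\]
Thus $\langle v,p\rangle/V\le\langle\hat v,\hat p\rangle/\hat V$. By (\ref{vV}) this means $\kappa\le1$, a contradiction.

For (ii), write
\[
\phi^6\hat\sigma-\sigma=\phi^6(\hat\sigma-\phi^6\sigma)+(1+y+\dots+y^5)(y-1)\sigma.
\]
We have $\phi^{12}\le(6/5)^3$ and $1+y+\dots+y^5<7.72$. The Cauchy--Schwarz inequality then gives
\[
|\phi^6\hat\sigma-\sigma|^2\le\big[\tfrac43(6/5)^3+\tfrac13(7.72)^2\big]E\le23E.
\]
The left side of (\ref{mono}) is $\int(\hat v-v)\cdot(\phi^6\hat\sigma-\sigma)$, and (ii) follows by a second use of Cauchy--Schwarz.

For (iii), the set in question is open and contains $p=0$. Since $Na\le1$, every term of (\ref{Q}) is nonnegative, and $Q(\delta)=0$ forces $u=0$ and then $\delta=0$. So $Dv$ is injective and, having index zero, invertible. The inverse function theorem and (i) give the first assertion. At $p=0$ we have $Dv_V=\frac13Dv$, so the inverse function theorem also applies there to $v_V$.
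\end{proof}

Inequality (\ref{key}) restores a feature of the particle model. Among all moderate slices of the given shape, the one with velocity $v$ is the unique minimizer of $4V(p)-\langle v,p\rangle$. Local size, proper time and the inertial frames are all fixed by one minimization over the whole universe.\footnote{Parts (i) and (ii) hold also with a massless scalar field $\chi$, normalized by $R_{\mu\nu}=\partial_\mu\chi\,\partial_\nu\chi$ and counted as part of the shape. If $\pi$ is its normal derivative, replace $\sigma$ by $(\sigma,\pi)$, $R$ by $R-|\nabla\chi|^2$, and $L\beta$ by $(L\beta,2\beta\cdot\nabla\chi)$. The momentum constraint again says that $p$ is orthogonal to changes of coordinates, and (\ref{lapse}) and (\ref{cmp}) are unchanged.}

\section{The Failure of Uniqueness at Large Shear}

An example shows that, for York's clock, the bound on the shear in Theorem~1 cannot be raised by more than a factor $\sqrt3$.

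\begin{theorem}
For every $c>\sqrt3$ there are two slices with $|\sigma|<cH$ that have the same shape and the same $v$ but trace different curves in the space of shapes. At that shape, all velocities in a nonempty open subset of $X$ belong to at least two such slices.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the product of a closed surface, with metric $h$ of curvature $-1$, and a circle. Consider the Bianchi III solutions
\[
g=A^2h+B^2d\theta^2,\qquad\sigma=\frac{sH}{\sqrt6}\,\mathrm{diag}(-1,-1,2).
\]
The constraints reduce to $A^2H^2=2/(6-s^2)$, and the lapse is $N/H$ with $N=3/(3+s^2)$. The shape is labelled by $\xi=\ln(B/A)$. Different values of $\xi$ are different shapes, because a metric of constant negative scalar curvature is unique up to scale in its conformal class, and $|R|^{3/2}V\propto e^\xi$.

We have $\partial_t\ln A=N(1-s/\sqrt6)$ and $\partial_t\ln B=N(1+2s/\sqrt6)$. Together with the constraint these give, with $k=\sqrt{3/2}$,
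\[
\dot\xi=\frac{3ks}{3+s^2},\qquad\dot s=-\frac{(6-s^2)(s+k)}{3+s^2}.
\]
The initial values $s_0$ and $3/s_0$ give the same $\dot\xi$, and hence the same $v$. Take $s_0$ slightly below $\sqrt3$, with the same initial $\xi$ in both cases. In each solution $\xi$ rises until $s=0$ and falls thereafter. For the initial value $s_0$ the rise is
\[
\int_0^{s_0}\frac{3ks\,ds}{(6-s^2)(s+k)},
\]
which increases strictly with $s_0$. The two universes therefore turn back at different shapes.

For the last assertion, write $\delta=f\sigma+\delta_\perp$ with $\sigma\cdot\delta_\perp=0$ pointwise. Let $u_j$ be the components of $u$ along orthonormal eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. Since $a$ is constant, (\ref{u}) and (\ref{Q}) give
\[
Q(\delta)=N\int|\delta_\perp|^2+\frac{8N}{a}\sum_j(2\lambda_j+6-a)(\lambda_j+3-a)\,u_j^2.
\]
Let $a$ be close to $3$ but not equal to it. Then $Q$ is positive definite on the hyperplane $\int\sigma\cdot\delta=0$, and nonzero on the $Q$-orthogonal line spanned by $\sigma$. So $Dv$ is invertible at both slices. Disjoint neighbourhoods of the two momenta are therefore mapped onto neighbourhoods of their common velocity.
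\end{proof}

The failure does not depend on the symmetry of this example, on its topology, or on which of the two clocks is used.

\begin{theorem}
Take any smooth shape on any closed 3-manifold, and either clock. There are two distinct smooth slices with this shape and the same velocity. On both, $|\sigma|$ can be made uniformly as close as desired to the Kasner value $\sqrt6\,H$. In coordinates in which the two shapes and their rates of change agree, the two spacetimes have different light cones on the initial slice.
\end{theorem}

The proof has two ingredients. The Hessian acquires arbitrarily many negative directions, and a one-to-one gradient does not allow their number to change. By the \emph{index} of a quadratic form I mean the largest dimension of a subspace on which it is negative definite.

\begin{lemma}
Every shape has a smooth TT tensor $p_0$ such that, for the slices with momenta $\epsilon^{-3}p_0$, we have $a\to6$ uniformly and the index of $Q$ tends to infinity as $\epsilon\to0$.
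\end{lemma}

\begin{proof}
The operator $L^*L$ is elliptic, and $\Pi=1-L(L^*L)^{-1}L^*$, with the inverse taken on the complement of the kernel. So $\Pi$ is a classical pseudodifferential operator of order zero. Its principal symbol at a covector projects onto the tracefree tensors that annihilate that covector. The standard expansion of such an operator on an oscillating section \cite{Hormander} gives, uniformly on $\Sigma$,
\be
\Pi\big(T\cos(z/\epsilon)\big)=T\cos(z/\epsilon)+O(\epsilon) \label{wkb}
\ee
whenever $T$ is smooth and tracefree, $T\nabla z=0$, and $dz\ne0$ on the support of $T$.

\emph{Choice of $p_0$.} The values of the smooth TT tensors at a point form a linear subspace, which is closed. Applying (\ref{wkb}) with $z=0$ at the point, we see that this subspace contains every tracefree tensor with a zero eigenvalue. Such tensors span the five-dimensional fibre. By compactness, some finite-dimensional space $S$ of smooth TT tensors spans the fibre at every point. The pairs $(p,x)\in S\times\Sigma$ with $p(x)=0$ form a manifold of dimension $\dim S+3-5$, so almost every $p\in S$ has no zero.

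We may thus choose $p_0$ without zeros, and with its value at some point $x_0$ as close as we like to $\sqrt3\,\mathrm{diag}(1,-1,0)$ in an orthonormal frame. A conformal change of $\gamma$ then makes $|p_0|^2\equiv6$.

Near $x_0$, let $z$ be the signed $\gamma$-distance from a small surface through $x_0$ that is normal there to the third frame vector. Choose a smooth tracefree $T_0$ with $T_0\nabla z=0$ and $T_0(x_0)=\sqrt3\,\mathrm{diag}(1,-1,0)$. Since $6-\frac{17}{100}\cdot36<0$, our choice of $p_0$ ensures
\be
|T_0|^2-\tfrac{17}{100}(p_0\cdot T_0)^2<0 \label{neg}
\ee
on a neighbourhood $U$ of $x_0$.

\emph{The slices.} For $p=\epsilon^{-3}p_0$, put $\psi=\epsilon^{-1/2}w$. Then (\ref{LY}) becomes
\[
\epsilon^2(-8\Delta_\gamma w+R_\gamma w)+6w^5-6w^{-7}=0.
\]
Evaluation at the extrema of $w$ gives $w=1+O(\epsilon^2)$. The equation then bounds $\Delta_\gamma w$, and elliptic estimates bound $|dw|_\gamma$, uniformly in $\epsilon$. Using (\ref{lapse}), we have
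\[
g=\epsilon^{-2}w^4\gamma,\qquad\sigma=p_0+O(\epsilon^2),\qquad a=6+O(\epsilon^2),\qquad N=\tfrac13+O(\epsilon^2).
\]

\emph{The negative directions.} Let $f$ be smooth with compact support in $U$. Set $T=fT_0$, $b=p_0\cdot T$ and $\delta=w^{-6}\Pi(T\cos(z/\epsilon))$, which is TT with respect to $g$. Since $|dz|_\gamma=1$, the function $u_*=\frac1{40}b\cos(z/\epsilon)$ satisfies $-\Delta u_*=u_*+O(\epsilon)$. By (\ref{wkb}) it therefore solves (\ref{u}) up to a uniform error $O(\epsilon)$. The maximum principle gives $u-u_*=O(\epsilon)$. Multiplying the equation for $u-u_*$ by $u-u_*$ and integrating shows that the mean of $|\nabla(u-u_*)|^2$ is $O(\epsilon^2)$.

In (\ref{Q}), the factors $\cos^2(z/\epsilon)$ and $\sin^2(z/\epsilon)$ tend weakly to $\frac12$. Consequently
\begin{align*}
\epsilon^3Q(\delta)&\to\frac16\int\Big(|T|^2-\frac{24}{40}b^2+\frac{864+40-216}{1600}b^2\Big)d\mu_\gamma\\
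&=\frac16\int f^2\Big(|T_0|^2-\tfrac{17}{100}(p_0\cdot T_0)^2\Big)d\mu_\gamma.
\end{align*}
By (\ref{neg}), the limit is negative definite in $f$. Let $f$ range over a space of any finite dimension $j$. As $\delta$ is linear in $f$, the index of $Q$ is at least $j$ for all small $\epsilon$.
\end{proof}

The second ingredient extends the known link between one-to-one gradients and strict convexity \cite{Ball,GJK} to Hessians that need not be positive anywhere.

\begin{lemma}
Let $\mathcal F$ be a smooth function on an open subset of $X$. Suppose that its $L^2$ gradient $G$ is a smooth map into $X$, with $DG$ Fredholm of index zero. Let $x_s$, $0\le s\le1$, be a smooth path along which the Hessian is positive definite on the orthogonal complement $Z$ of a fixed finite-dimensional subspace $Y$. Suppose that the index of the Hessian at $x_1$ exceeds the sum of its index and nullity at $x_0$. Then every neighbourhood of the path contains points $x\ne x'$ with $G(x)=G(x')\in G(x_s)+Y$ for some $s$.
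\end{lemma}

\begin{proof}
The compression of $DG(x_s)$ to $Z$ is injective and Fredholm of index zero, so it is invertible. By the implicit function theorem and compactness of the path, there are a small closed ball $\mathcal B\subset Y$ about $0$ and a smooth map $\zeta:[0,1]\times\mathcal B\to Z$, with $\zeta(s,0)=0$, such that
\[
x=x_s+y+\zeta(s,y)\quad\hbox{satisfies}\quad G(x)-G(x_s)\in Y.
\]
Put $W_s(y)=\mathcal F(x)-\langle G(x_s),x\rangle$. Then $\nabla W_s(y)=G(x)-G(x_s)$. At $y=0$ the tangent space of the graph of $\zeta(s,\cdot)$ is Hessian-orthogonal to $Z$. The Hessian of $W_s$ at $0$ therefore has the same index and nullity as that of $\mathcal F$ at $x_s$. Since $\mathcal B$ may be taken arbitrarily small, it suffices to show that some $\nabla W_s$ is not one-to-one on $\mathcal B$.

Suppose that all of them are. By invariance of domain they are open maps on the interior of $\mathcal B$, so by Sard's theorem their regular points are dense. Choose regular points $y_0$ of $\nabla W_0$ and $y_1$ of $\nabla W_1$ close to $0$. By continuity of the eigenvalues, the Hessian indices at these points satisfy $j_0<j_1$.

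Join $y_0$ to $y_1$ by a segment $y_s$. The function $W_s(y)-\langle\nabla W_s(y_s),y\rangle$ has $y_s$ as its only critical point in $\mathcal B$. Hence the largest subset of $\mathcal B$ invariant under its descending gradient flow is the interior point $y_s$. Conley's continuation theorem \cite{Conley} states that the homotopy index is constant in a continuous family of flows with a common isolating neighbourhood. For a nondegenerate critical point of index $j$, the homotopy index is that of a pointed $j$-sphere. Thus $j_0=j_1$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem 3.} Equation (\ref{u}) gives $\|u\|_{L^2}\le C\|\delta\|_{H^{-1}}$. Hence, uniformly on any compact smooth path of smooth slices,
\be
Q(\delta)\ge c\,\|\delta\|_{L^2}^2-C\|\delta\|_{H^{-1}}^2,\qquad c>0. \label{gard}
\ee
The same bound holds in terms of the variation $\psi^6\delta\in X$ of the momentum. The embedding $L^2\subset H^{-1}$ is compact, and smooth TT tensors are $L^2$-dense in $X$. So there is a finite-dimensional space $Y$ of smooth TT tensors on whose orthogonal complement the Hessian is positive definite along the whole path. In particular, the index and nullity at each slice are finite.

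For York's clock take $\mathcal F=4V$, so that $G=v$. Take the path $\epsilon^{-3}p_0$, with $\epsilon$ decreasing from a small $\epsilon_0$ to $\epsilon_1$. By Lemma~2, the hypothesis of Lemma~3 holds when $\epsilon_1$ is small enough. We obtain two distinct momenta with the same velocity. This velocity is smooth, and hence so are the slices. They lie as close as we wish to the path, on which $a=6+O(\epsilon_0^2)$.

For the volume clock, use the variable $\tilde p=V^{-2/3}p$. Since $4\,dV=\langle v,dp\rangle$,
\[
d\tilde p=V^{-2/3}\Big(dp-\frac{\langle v,dp\rangle}{6V}\,p\Big).
\]
The operator in brackets is the identity on the hyperplane $\langle v,dp\rangle=0$, and by (\ref{vV}) it multiplies $p$ by $\bar N>0$. So $p\mapsto\tilde p$ is a local diffeomorphism that preserves each ray and is increasing on it. It is therefore a diffeomorphism onto an open set. Moreover,
\[
\langle v_V,d\tilde p\rangle=\tfrac13V^{-2/3}\langle v,dp\rangle=d\big(4V^{1/3}\big),
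\]
so $v_V$ is the gradient of $\mathcal F=4V^{1/3}$ with respect to $\tilde p$. Its derivative is a positive multiple of $Dv$ plus a finite-rank operator with smooth integral kernel. The Fredholm property and the bound (\ref{gard}) therefore persist. On the hyperplane $\langle v,dp\rangle=0$ the Hessian is a positive multiple of $Q$, so its index also tends to infinity. Lemma~3 applies as before.

Finally, suppose that the two 4-metrics had the same light cones on the initial slice. Their shifts would then be equal and their lapses in the ratio $\phi^2$. Equality of the rates of change of the shape would give $\hat\sigma=\phi^{-2}\sigma$, and (\ref{cmp}) would become $8\Delta\phi=6(\phi^5-\phi)$. By the maximum principle $\phi=1$, and the slices would coincide.\hfill$\Box$

\section{Comment on Earlier Work}

The results bear on the earlier literature in three ways.

1. Barbour and \'O Murchadha \cite{BOM} conclude that a point and a velocity in the space of shapes determine a unique evolution. The tensor they call the velocity is $p$, and with that reading their conclusion stands. The actual rate of change of the shape is $v$. As Maxwell \cite{Maxwell} emphasizes, the two are related by a map that depends on a choice of densitized lapse. If that lapse is supplied as an extra function, as in York's conformal thin sandwich \cite{York99}, the map is linear and invertible. When the universe must supply it, Theorem~1 shows that the conclusion survives at moderate shear, and Theorem~3 shows that in general it does not. Unlike the thin-sandwich theorems \cite{BO,BF,Giulini,Avalos}, which apply to more general slicings, Theorem~1 needs neither the local scale nor its rate of change as input.

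2. With York's clock, (\ref{LY}), (\ref{lapse}) and (\ref{bm}) are the extended conformal thin-sandwich equations with spatially constant $\mathrm{tr}K$ and $\partial_t\mathrm{tr}K$. Pfeiffer and York \cite{PY} discovered numerically that the extended equations can have two solutions, in an asymptotically flat setting. Their finding has been explained through spherical models with matter \cite{BOP}, and through a finite-dimensional reduction in which a kernel of the linearized equations is assumed \cite{Walsh}. On closed manifolds, Holst and Meier \cite{HM} proved nonuniqueness for the conformal constraints with an unscaled matter source. Theorems~2 and 3 need no matter and no assumed kernel, and Theorem~3 needs no symmetry.

3. The argument of \cite{B11} passes from best matching to Mach's principle by way of geodesics, for which velocity and momentum are interchangeable. In the dynamics of shapes they are interchangeable only in part of the phase space. The presence of the constraints is therefore not enough to establish Poincar\'e's criterion. At moderate shear the missing step is the convexity inequality (\ref{key}).

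Some questions remain open. The best bound on $|\sigma|/H$ lies between $1$ and $\sqrt3$ for York's clock, and between $1$ and $\sqrt6$ for the volume clock, but I have not determined it. Theorem~1 compares moderate slices with one another, and does not exclude a further slice of large shear with the same data. The two slices of Theorem~3 are not related by any diffeomorphism if the shape has no conformal symmetry, but a symmetric shape might allow one to be mapped to the other. That the later curves of shapes differ has been proved here only for the example of Theorem~2.

\end{document}
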